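\documentstyle[aps,prl,preprint]{revtex}
\tightenlines
\begin{document}
\title{{\bf Proof of the Maximum in the Lyapunov Exponent and Generalized
Entropies of Hot Drops}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulations of freely expanding drops show a common peak in the maximal
Lyapunov exponent, the asymptotic distance between trajectories and the
generalized entropies and dimensions of the mass yield. We derive these maxima
from the equations of motion, for any number of particles in the plane and a
class of stepped potentials that approximate the Lennard-Jones one arbitrarily
well. Almost every trajectory is chaotic if and only if it leaves a bound
fragment. In the dilute limit all the maxima converge to one explicit boiling
temperature, under a condition on the binding energies. For a narrow well the
condition holds for 100 particles, while for 20 particles the peaks separate.
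For the Lennard-Jones potential itself we prove that the motion becomes regular
at high temperature and that all the maxima exist, except possibly that of the
Lyapunov exponent.
\end{abstract}

\newpage
\noindent

A finite set of particles that repel at contact and attract further out holds
together when cold and flies apart when hot. Without walls the system does not
stay in equilibrium, and the passage from drop to vapor has to be read from the
dynamics and from the fragments. Bonasera, Latora and Rapisarda \cite{blr} found
in molecular dynamics that the Maximal Lyapunov Exponent (MLE) is largest where
the mass yield is a power law. Dorso and Bonasera \cite{db} simulated 100
Lennard-Jones (LJ) particles in the plane. They saw the MLE, the asymptotic
distance $d_\infty$ between nearby trajectories, the Generalized R\'enyi
Entropies (GRE) and the fractal dimensions peak at about the same excitation
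energy, and they argued, following \cite{bb}, that the MLE is proportional to
$d_\infty$. Later simulations gave a mixed picture. In confined drops $d_\infty$
follows the square root of the temperature and the MLE signals the transition
\cite{ison}, but the Shannon entropy was found to miss the critical point of
percolation and of free drops \cite{bd}. To our knowledge none of these maxima
has been derived from the equations of motion. Proofs of chaos are available for
hard disks \cite{sinai,woj}, for one particle among potential steps \cite{bald},
and for particles on a line bound by constant forces \cite{woj2}, which cannot
break up. The evidence given in \cite{pap} for a self-bound many-body billiard
is numerical.

In this letter we prove that a drop of identical particles with short range
forces is chaotic as long as any part of it stays bound, and that the four
indicators of \cite{db} have a maximum, for every particle number and every
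initial size. We then locate the maxima in the dilute limit and give a condition
under which they coincide. These results concern stepped potentials. At the end
we prove the part of them that we can extend to the smooth LJ potential.

We take $N\ge2$ particles of unit mass in the plane, with $H=|v|^2/2+U(x)$ and
$U=\sum_{i<j}V(x_i-x_j)$. We call $V$ {\it terraced} if:

(i) it is even, infinite in a hard core $|r|<\sigma$, and takes finitely many
values elsewhere;

(ii) it jumps only across finitely many circular arcs, the {\it steps}, and the
higher value always lies on the side of the center of the arc;

(iii) it vanishes outside a closed curve contained in $|r|<R$, the {\it rim}, and
is negative just inside the rim.

\noindent
Stepped versions of $V_{LJ}=4(r^{-12}-r^{-6})$ are a standard tool \cite{chap}.
To obtain a terraced one, use circles for the steps of the repulsive branch. For
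those of the attractive branch use regular polygons with a large even number of
sides, each side slightly bowed toward the origin. The result can be made
uniformly as close to $V_{LJ}$ as desired outside an arbitrarily small core.

The system is prepared at temperature $T$ in a trap of width $L$, with density
\begin{eqnarray}
f(x,v)\propto\exp\left(-H/T-|x|^2/2L^2\right) , \label{ens}
\end{eqnarray}
and is released at $t=0$. Let $\Phi_t$ be the flow. A second trajectory
$(x',v')$ starts from the same positions, with $d_0$ times a standard Gaussian
vector added to the velocities. With $d^2(t)=|v(t)-v'(t)|^2/N$ we define
\cite{note}
\begin{eqnarray}
\lambda&=&\limsup_{t\to\infty}\frac1t\ln\|D\Phi_t\|\ ,\qquad
\bar\lambda=\langle\min(\lambda,1)\rangle\ ,\\
d_\infty^2&=&\limsup_{d_0\to0}\ \limsup_{t\to\infty}\
\langle\min(d^2(t),1)\rangle\ .
\end{eqnarray}
Two particles belong to the same {\it fragment} if their distance is bounded for
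$t>0$. If $p_k$ is the fraction of the fragments that have mass $k$, the GRE are
\begin{eqnarray}
S_q=\frac1{1-q}\ln\sum_k\langle p_k\rangle^q\ ,\qquad q>0\ ,
\end{eqnarray}
with the Shannon entropy at $q=1$. As the dimension $D_q$ we take the mean slope
of the entropy against minus the logarithm of the mass resolution, over the
whole range from 1 to $N$. Then $D_q=S_q/\ln N$, and its maxima are those of
$S_q$. Below, $c$ and $C$ are positive constants that do not depend on $T$.

Two remarks will be used repeatedly. First, $f$ depends continuously on $T$ in
the $L^1$ norm, so $\bar\lambda$, $d_\infty$ and $S_q$ are continuous in $T$.
Second, translations are continuous in $L^1$. Hence the values that any
measurable function of the initial state takes on the two trajectories agree in
probability as $d_0\to0$. In particular, trajectories along which all velocities
converge contribute nothing to $d_\infty$.

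We begin with the MLE of a single trajectory.

{\it (A) Let $V$ be terraced. For every $N$ and almost every initial state,
$\lambda$ exists as a finite limit, and $\lambda>0$ if and only if some fragment
contains at least two particles.}

The particles fly freely until a pair reaches a step, which we call an
{\it event}. Let $h$ be the height of the step ($h=\infty$ for the core), $n$ its
uphill unit normal in ${\bf R}^{2N}$, and $u=n\cdot v$. After the event
\begin{eqnarray}
v^+=v-Jn\ ,\qquad J=u-u^+>0\ . \label{kick}
\end{eqnarray}
Here $u^+=-u$ if $0<u<\sqrt{2h}$. Otherwise $u^+=\pm\sqrt{u^2\mp2h}$, with the
upper signs for $u>0$. Since $|u\,du|=|u^+du^+|$, events conserve the flux and
$\Phi_t$ conserves volume. As for billiards \cite{cfs}, we discard the null set
of trajectories that meet a corner or two steps at once, or have $uu^+=0$. The
flux in a bounded region is finite, so by Poincar\'e recurrence we may also
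discard those with infinitely many events in a finite time.

We first show that the fragments eventually stop interacting. For smooth forces
of finite range this is due to Hunziker \cite{hun}; we use a convex function in
the spirit of \cite{graf}. Let $\xi_i$ be a Cartesian coordinate of particle $i$,
fix a real $s$, and maximize over all subsets $S$ of particles:
\begin{eqnarray}
F(t)=\max_S\Big[\sum_{i\in S}(\xi_i-st)+\frac R2|S|^2\Big]
=\sum_i(\xi_i-st)_++O(1)\ . \label{conv}
\end{eqnarray}
Compare a maximizing $S$ with the sets obtained by removing $i\in S$ and by
adding $j\notin S$. This gives $\xi_i-\xi_j\ge R$. Thus $S$ is momentarily
isolated, and its bracket is locally an affine function of $t$ touching $F$ from
below. It follows that $F$ is convex and that $\sum_i(\xi_i/t-s)_+$ converges for
every $s$. These limits fix the limit points of the bounded curve $(\xi_i/t)$ up
to a permutation, and by continuity there is only one. So each particle has an
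asymptotic velocity. Groups with different asymptotic velocities are isolated
after a finite time. Apply (\ref{conv}) to one isolated group, with $s$ its own
velocity. Then $F$ is convex and $F/t\to0$, so $F$ cannot increase. Doing this
for both signs of both coordinates shows that the group stays bounded. These
groups are therefore the fragments, and from then on $D\Phi_t$ is block diagonal.

Next we linearize an event of the pair $(i,j)$ on an arc of radius $\rho$. Let
$e$ be the unit vector that moves $x_i$ and $x_j$ by opposite amounts along the
arc, and put $\kappa=\sqrt2/\rho$ and $w=e-n(e\cdot v)/u$. A neighboring
trajectory arrives later by $\delta t=-n\cdot\delta x/u$, at a point displaced by
$w\cdot\delta x$ along $e$. By (ii), $\delta n=-\kappa(w\cdot\delta x)e$. We also
have $\delta x^+=\delta x+Jn\,\delta t$ and $u^+\delta u^+=u\,\delta u$, with
$\delta u=n\cdot\delta v+v\cdot\delta n$. Inserting these in (\ref{kick}) gives
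\begin{eqnarray}
\delta x^+=A\,\delta x\ ,\qquad
\delta v^+=A^{-1}\left(\delta v+\kappa J\,ww^T\delta x\right) ,\qquad
A=1+\Big(\frac{u^+}u-1\Big)nn^T . \label{lin}
\end{eqnarray}

Consider an isolated fragment of $k\ge2$ particles. In its center of mass frame
its state belongs, for some integer $\ell$, to the set $\Omega_\ell$ of states
whose forward orbit stays in the ball of radius $\ell$. This set has finite volume
and is mapped into itself, so the flow preserves its measure. A null set of
$\Omega_\ell$ is reached at an integer time only from a null set of initial
states. On $\Omega_\ell$ the logarithm of the norm of (\ref{lin}) is at most
$C\ln(2+1/|u|+1/|u^+|)$, which is integrable against the flux. By the
Furstenberg-Kesten theorem \cite{fk} the exponent of the fragment exists almost
everywhere and is integrable on $\Omega_\ell$. A lone particle has exponent zero,
and $\lambda$ is the largest exponent among the fragments.

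To bound the exponent from below we adapt Wojtkowski's method for hard spheres
\cite{woj}. Evolve $2k\times2k$ matrices $X,Y$ as $\delta x,\delta v$, starting
from $X=Y=1$. Put $M=X^TY$ and $G=XY^{-1}$. A flight of duration $\tau$ adds
$\tau Y^TY$ to $M$ and $\tau$ to $G$. At an event
\begin{eqnarray}
M^+=M+\kappa J\,X^Tww^TX\ ,\qquad
(G^+)^{-1}=A^{-1}(G^{-1}+\kappa J\,ww^T)A^{-1} .
\end{eqnarray}
Both matrices stay symmetric and positive definite. The determinant of $M$ never
decreases, and an event multiplies it by $1+\kappa J\,w\cdot Gw$. The factor $A$
has dropped out of $M$, so refractions act in the same way as reflections.

Let $\tau_l$ be the time since the last event of particle $l$, or since the start
if it has had none. We claim that $G\ge{\rm diag}(\tau_l)$. Flights preserve this
inequality. At an event, use
$z\cdot G^+z=\max_y[2z\cdot y-y\cdot(G^+)^{-1}y]$ and restrict $y$ to vectors with
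$y_i=y_j=0$. For these,
$y\cdot(G^+)^{-1}y=y\cdot G^{-1}y\le\sum_l|y_l|^2/\tau_l$. This gives the
inequality with $\tau_i=\tau_j=0$, as claimed. Since $|w_i|^2=|w_j|^2\ge1/2$ and
$\det M\le(\sqrt2\|D\Phi_t\|)^{4k}$, we obtain
\begin{eqnarray}
\lambda\ge\frac1{4k}\liminf_{t\to\infty}\frac1t\sum_{\rm events}
\ln\Big[1+\frac{\kappa J}2(\tau_i+\tau_j)\Big]\ . \label{low}
\end{eqnarray}
Resetting all the $\tau_l$ at integer times only lowers the sum. It becomes the
Birkhoff sum of a nonnegative function on $\Omega_\ell$, which is positive
whenever an event occurs within unit time. By the ergodic theorem its average is
positive on almost every orbit that has an event. A bounded fragment with no
events has no internal motion, and such states form a null set. This proves (A).

We now turn to the averages.

{\it (B) Let $V$ be terraced. For every $N$, $L$ and $q$, the quantities
$\bar\lambda$, $d_\infty$, $S_q$ and $D_q$ are positive for $0<T<\infty$ and tend
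to zero at both ends. Each therefore has a maximum. Moreover, for some
$0<\alpha<\infty$,}
\begin{eqnarray}
&&\bar\lambda\sim\alpha\sqrt T\ ,\qquad d_\infty^2\sim\frac{4(N-1)}N\,T
\qquad(T\to0)\ , \label{cold}\\
&&\frac cT\le\bar\lambda\le\frac{C\ln T}T\ ,\qquad
\frac cT\le d_\infty^2\le\frac{C\ln T}T\qquad(T\ge2)\ . \label{hot}
\end{eqnarray}
By (\ref{cold}), the proportionality between the MLE and $d_\infty$ proposed in
\cite{bb,db} is asymptotically exact at low temperature.

Let $-B_k$ be the lowest value of $U$ for $k$ particles off the steps, with
$B_1=0$. Let $\Gamma$ be the open set where $U=-B_N$. It is bounded up to
translations. Indeed, if two groups were out of range of each other, we could
slide one of them in a generic direction until a first pair crosses the rim, and
by (iii) this would lower $U$. Fix $\Delta<1/10$ smaller than the gap between
$-B_N$ and the next value of $U$. We call a state {\it cold} if $x\in\Gamma$ and
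the kinetic energy $K$ in the center of mass frame is below $\Delta$. The cold
states have positive probability at every $T$, and probability $1-O(e^{-c/T})$ as
$T\to0$.

A cold drop cannot cross any step. It moves as a billiard in $\Gamma$, for which
a change of speed is only a change of time scale. Its exponent is thus
$\sqrt T\Lambda$, where $\Lambda$ is the billiard exponent for the velocities
$v/\sqrt T$. Given $x\in\Gamma$, the law of $\Lambda$ does not depend on $T$. By
the proof of (A), $\Lambda$ is almost surely positive and has a finite mean
$\alpha$. Therefore
\begin{eqnarray}
\mu(T)\equiv\langle\min(\sqrt T\Lambda,1)\rangle_\Gamma\sim\alpha\sqrt T\ ,
\label{mu}
\end{eqnarray}
which gives the first part of (\ref{cold}).

For the second part, write the internal velocity of a cold drop as
$s\,\omega(st)$, where $s=\sqrt{2K}$ and $\omega$ is the velocity along the unit
speed orbit. Being the derivative of a bounded function, $\omega$ satisfies
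$\int\varphi(s)\omega(st)\,ds\to0$ as $t\to\infty$. For smooth $\varphi$ of
compact support this follows by partial integration, and for integrable $\varphi$
by approximation. Now fix $x$, $\omega(0)$ and the whole second trajectory, and
note that $s$ still has a density. It follows that the mean scalar product of the
two internal velocities tends to zero. The centers of mass contribute $O(d_0^2)$
to $d^2$, and the cutoff at 1 is inactive because $\Delta<1/10$. So the cold
states contribute exactly $(4/N)\langle K;{\rm cold}\rangle$ to $d_\infty^2$.
Since $\langle K\rangle=(N-1)T$, (\ref{cold}) follows.

At high temperature we use a quantity known from the free expansion of hard
spheres \cite{ill},
\begin{eqnarray}
Q_t=\frac12|x-tv|^2+t^2U=\frac12|x|^2-t\,x\cdot v+t^2H\ . \label{Q}
\end{eqnarray}
Between events $dQ/dt=2tU$, and at an event $Q$ jumps by $tJ\,x\cdot n$. The jump
is negative at the core. At the other steps $|x\cdot n|\le R$ and $J|u|\le4h$. The
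density (\ref{ens}) is at most $CT^{-N}\exp(-H/T-Q_0/L^2)$ for $T\ge1$, and it is
constant along trajectories. Also $U$ is bounded below. Hence, for $t\le1$, the
trajectories on which $Q_t-Q_0\le1$ have density at most $Cg_t$, where
\begin{eqnarray}
g_t\propto\exp\left(-|v|^2/2T-|x-tv|^2/2L^2\right)
\end{eqnarray}
is the normalized density of an expanding ideal gas. Under $g_t$ the separation
$r$ of a pair is Gaussian, with density at most $C/(1+Tt^2)$.

Stop each trajectory as soon as the sum of the upward variations of $Q$ exceeds 1.
Until then the bound $Cg_t$ applies, and events occur at a rate proportional to
$|u|$. The mean upward variation up to the stopping time or $t=1$, including the
last jump, is thus at most
\begin{eqnarray}
C\int_0^1\frac{t\,dt}{1+Tt^2}\le\frac{C\ln T}T\ .
\end{eqnarray}
By Markov's inequality this also bounds the probability of stopping before $t=1$.
The remaining trajectories have density at most $Cg_1$ at $t=1$. Under $g_1$ the
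vectors $y=r-\dot r$ and $\dot r$ of a pair are independent Gaussians, of
variances $2L^2$ and $2T$. For any fixed $a$ we have $|\dot r|\ge|y|+a$ for all
pairs, except with probability $C/T$. The straight lines issued from such a state
satisfy
\begin{eqnarray}
|y+t\dot r|\ge at\qquad(t\ge1)\ . \label{lines}
\end{eqnarray}
With $a=R$ there are no further events. So the drop vaporizes completely with
probability at least $1-C\ln T/T$, which proves the upper bounds in (\ref{hot}).

For the lower bounds, let particles 1 and 2 form a cold pair, while their center
of mass and the other particles start far apart and move radially outward, within
small angles and at speeds of order $\sqrt T$ that keep them apart. Only the
relative velocity of the pair is restricted to a set of fixed size, so the
probability is at least $c/T$. The cold pair contributes to $\bar\lambda$ and
$d_\infty^2$ as shown above.

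Finally, a single fragment has probability tending to 1 as $T\to0$, and complete
vaporization has probability tending to 1 as $T\to\infty$. So $S_q\to0$ at both
ends. Both outcomes have positive probability at every $T$, so $S_q>0$. This
proves (B).

The position of the maxima can be found when the trap is wide.

{\it (C) Let $V$ be terraced and suppose that}
\begin{eqnarray}
\frac{B_k}{k-1}<\frac{B_N}{N-1}\qquad(2\le k<N)\ . \label{cond}
\end{eqnarray}
{\it Then, as $L\to\infty$ at fixed $N$ and $q$, every global maximum of
$\bar\lambda$, $d_\infty$, $S_q$ and $D_q$ lies at}
\begin{eqnarray}
T=T_b\left[1+O\left(\frac{\ln\ln L}{\ln L}\right)\right] ,\qquad
T_b=\frac{B_N}{(N-1)\ln L^2}\ . \label{Tb}
\end{eqnarray}

In this proof the constants are also independent of $L$. The counting of clusters
is a fixed $N$ version of that used for dilute gases in \cite{jkm}. Put
$b=B_N/(N-1)$ and $z=e^{b/T}/L^2$. Let $b'<b$ bound the left sides of
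(\ref{cond}). Link two particles if they are closer than $R$ at $t=0$, and weigh
the configurations by $e^{-U/T}$ times the normalized Gaussian of width $L$. The
weights are as follows.

The configurations with no links have weight $1-O(L^{-2})$. Those in $\Gamma$ have
weight $Wz^{N-1}$, where $W$ does not depend on $T$ and has a positive limit as
$L\to\infty$. The other connected ones have weight at most
$Cz^{N-1}e^{-\Delta/T}$. Those with $N-j$ clusters, $1\le j\le N-2$, have weight
at most $CL^{-2j}e^{jb'/T}=Cz^je^{-j(b-b')/T}$.

If $T\le2T_b$, then $e^{-c/T}$ is a negative power of $L$, and
$z^j\le1+z^{N-1}$. If $T\ge2T_b$, then $z\le1/L$. In both cases the last two
classes, and the states with $x\in\Gamma$ and $K\ge\Delta$, have probability
$O(L^{-c})$. Unlinked particles later come within range with probability $O(1/L)$.
So, up to $O(L^{-c})$ uniformly in $T$, the system is a cold drop with probability
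\begin{eqnarray}
P=\frac{Wz^{N-1}}{1+Wz^{N-1}}\ ,\qquad z^{N-1}=e^{B_N(1/T-1/T_b)}\ ,
\end{eqnarray}
and otherwise is a gas that never interacts. For $T\ge2T_b$ all the indicators are
$O(L^{-c})$. For $T\le2T_b$, the results for cold drops give
\begin{eqnarray}
\bar\lambda=P\mu(T)+O(L^{-c})\ ,\qquad
d_\infty^2=P\,\frac{4(N-1)}N\,T+O(L^{-c})\ . \label{two}
\end{eqnarray}
Up to the same error, $S_q$ is the entropy of the distribution $(P,1-P)$. Its
maximum thus tends to $\ln2$ and is attained where $P\to1/2$, that is at
$1/T=1/T_b+O(1)$.

Let $\nu(T)$ be either of the factors multiplying $P$ in (\ref{two}). It is
increasing, and $\nu(2T)\le2\nu(T)$. For small $T$ it also satisfies $\nu\ge cT$
and $d\ln\nu/d\ln T\ge c$. For $\mu$ these bounds follow from (\ref{mu}) and
$T\mu'=\frac12\langle\sqrt T\Lambda;\sqrt T\Lambda<1\rangle_\Gamma$. They are
uniform in $L\ge1$ because the density of the internal positions on $\Gamma$ stays
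between two positive constants.

Define $T_*$ by $1/T_*=1/T_b+(2/B_N)\ln(1/T_b)$. At $T_*$ we have
$P\nu=\nu(T_*)[1-O(T_b^2)]$. For $T<T_*(1-T_b)$ we have
$P\nu\le\nu(T_*)(1-cT_b)$. For $T\le2T_b$ and $1/T<1/T_b-C$, with $C$ large, we
have $P<1/8$ and hence $P\nu\le\nu(T_*)/2$. Both losses exceed the errors in
(\ref{two}). The maxima therefore lie between these two ranges, which proves (C).

As an example take a single well of depth $\epsilon$ with its rim just outside the
core. The largest number of contacts among $k$ hard disks is $3k-c_k$, with
$c_k=\lceil\sqrt{12k-3}\,\rceil$, and it is attained on the triangular lattice
\cite{har}. By compactness, a sufficiently narrow well admits no more bonds than
this for $k\le N$. A slightly dilated piece of lattice attains the number. Hence
\begin{eqnarray}
\frac{B_k}{(k-1)\epsilon}=3-\frac{c_k-3}{k-1}\ ,\qquad
\frac{c_k-3}{k-1}\ge\frac{12}{c_k+3}\ .
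\end{eqnarray}
Equality holds for the hexagonal numbers $7,19,37,\dots$, which therefore satisfy
(\ref{cond}). So does $N=100$, the size used in \cite{db}. In that case
$(c_k-3)/(k-1)$ equals $32/99$ at $k=100$, whereas it is at least $1/3$ for
$k\le91$, at least $31/95$ for $92\le k\le96$, and at least $32/98$ for
$97\le k\le99$. The common peak is at $T_b=265\epsilon/(99\ln L^2)$.

Condition (\ref{cond}) cannot simply be dropped. For $N=20$ we have
$B_{20}=44\epsilon$, $B_{19}=42\epsilon$, and $B_k<\frac73(k-1)\epsilon$ for
$2\le k<19$. Put $\theta=T\ln L^2/\epsilon$. The same counting now leaves three
states: the whole drop for $\theta<2$, a cold drop of mass 19 with one free
particle for $2<\theta<7/3$, and the gas for $\theta>7/3$. Near $\theta=2$, when
the second state has probability $2/3$, the masses 20, 19 and 1 have equal weight
and $S_q\to\ln3$. Away from $\theta=2$ only two masses occur, so $S_q$ peaks at
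$\theta=2$. On the other hand $d_\infty^2$ is proportional to $19\theta$ in the
first state and to $18\theta$ in the second. Since $38<42$, it peaks at
$\theta=7/3$. The two maxima are at temperatures in the ratio $7/6$, so their
coincidence is not a general law.

We come finally to the smooth potential, with no cutoff.

{\it (D) Let $V=V_{LJ}$. For every $N$ and $L$, and $T\ge1$, the drop vaporizes
completely and has $\lambda=0$ with probability at least $1-C/T$. The quantities
$\bar\lambda$, $d_\infty$, $S_q$ and $D_q$ tend to zero as $T\to0$ and as
$T\to\infty$. The last three are positive in between, and so have a maximum.}

Now (\ref{Q}) obeys $dQ/dt=t\sum_{i<j}(2V+rV')$, and
$2V+rV'=16r^{-6}-40r^{-12}\le8/5$. No stopping is needed, and the density at $t=1$
is at most $Cg_1$ everywhere. Thus (\ref{lines}) holds except with probability
$C/T$. As long as the true distances exceed $at/2$, the forces are $O((at)^{-7})$
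and the pairs deviate from their straight lines by $O(a^{-7}t)$. For large $a$ the
distances therefore exceed $at/2$ forever. The velocities converge, and the Hessian
$U''$ is $O(t^{-8})$. So $\delta x$ grows at most linearly and $\lambda=0$.

As $T\to0$, the internal energy $E$ above the ground state tends to zero in
probability. Because the tail of $V$ is attractive, splitting the drop costs a
positive energy. For small $E$ the internal motion is then confined to a compact
set, and there is one fragment. It follows that $S_q\to0$ and $d_\infty\to0$.
Taylor's formula with step $E^{1/3}$, together with $U\ge U_{\min}$, gives
$U''\ge-CE^{1/3}$ along the orbit. Also $\|dU''/dt\|\le CE^{1/2}$. Put
$\gamma^2=2CE^{1/3}$ and
\begin{eqnarray}
{\cal N}=|\delta v|^2+\delta x\cdot(U''+\gamma^2)\delta x
\ge|\delta v|^2+\gamma^2|\delta x|^2/2\ .
\end{eqnarray}
Then $d{\cal N}/dt=2\gamma^2\delta x\cdot\delta v+\delta x\cdot(dU''/dt)\delta x
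\le C'E^{1/6}{\cal N}$. Hence $\lambda\le C'E^{1/6}$ and $\bar\lambda\to0$.

The positivity of $S_q$ follows as in (B). For $d_\infty$, take a small open set of
states in which particles 1 and 2 are on a slightly eccentric stable orbit, while
their center of mass and the other particles recede from one another at distances
above $a(1+t)$. Use action-angle variables for the pair and Cartesian variables for
the rest. The motion is then a linear shear plus a perturbation which, with its
first derivatives, is $O([a(1+t)]^{-7})$. This is integrable against the linear
growth of the unperturbed variations. By Gronwall's inequality the actions have
limits that are $C^1$ functions of the initial state, and for large $a$ these are
$C^1$ close to the initial actions.

The mean angular velocity of the pair is thus $C^1$ close to that of an isolated
pair. The latter is a nonconstant analytic function of energy and angular momentum,
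since it varies along the circular orbits. We may therefore choose the open set so
that its gradient in $v$ does not vanish. When both trajectories start in this set,
their mean angular velocities differ almost surely. The relative velocities of the
two pairs then form an obtuse angle during a fixed fraction of the time, however
small $d_0$ is. Averaging over time gives $d_\infty>0$ and completes the proof of
(D).

These results account for the rise and fall seen in \cite{db}. A cold terraced drop
is a chaotic billiard, whose MLE and $d_\infty$ both grow as $\sqrt T$. Chaos ends
exactly when the last bound fragment is lost, and the chance of keeping one falls as
$1/T$, up to a logarithm. The entropies peak where drop and vapor compete. If a
dilute drop boils in one stage all the peaks meet at $T_b$, and if it first sheds a
particle they can separate. Three questions remain open. We have not shown that
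$\bar\lambda>0$ for the smooth LJ potential. At finite density we have shown that
the maxima exist, but not that they coincide. And the transition in (C) is of first
order type: it locates the peaks in temperature, with the mean energy jumping across
the window (\ref{Tb}), and it does not produce Fisher's power law.

\begin{thebibliography}{99}
\bibitem{note} We use the infinite time exponent, as in \cite{ison}, whereas
\cite{db} fits the initial growth of $d(t)$. The cutoff at 1 limits the weight of
rare trajectories and may be replaced by any positive constant. All masses,
including 1 and 2, are kept in $S_q$.
\end{thebibliography}

\end{document}
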